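\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Spoly}{\mathcal{S}_{\textup{poly}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Fix $\sigma\in(1/2,1)$, and let $L_1,\ldots,L_k$ be functions in the Selberg class with polynomial Euler products, subject to a weak orthonormality condition and a zero-density estimate. We show that the vectors $(\log L_j(\sigma+it))_{j\le k}$, $T\le t\le 2T$, approximate every point of a large polydisc. Its radius is always $\gg(\log T)^{1-\sigma}/\log\log T$, and it reaches the conjecturally optimal order $(\log T)^{1-\sigma}/(\log\log T)^{\sigma}$ unless Montgomery's conjecture on the Riemann zeta-function is false. For $L$-functions with non-negative coefficients we obtain simultaneous large values of the latter order without that conjecture. We also remove the zero-density hypothesis from the theorem of Mahatab, Pa\'nkowski and Vatwani for all directions in the open right half-plane, and shorten their neighborhood to $O(\log\log T)$.
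\end{abstract}

\title[Joint extreme values and Montgomery's order]{Joint extreme values of $L$-functions and Montgomery's order of magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

For $1/2<\sigma<1$ put
\[
V_\sigma(T)=\frac{(\log T)^{1-\sigma}}{(\log\log T)^{\sigma}}.
\]
In 1977 Montgomery \cite{montgomery} proved that $\max_{0\le t\le T}\log|\zeta(\sigma+it)|\gg V_\sigma(T)$, and he conjectured that this is the true order, that is,
\begin{equation}\label{conj}
\max_{0\le t\le T}\log|\zeta(\sigma+it)|\ll V_\sigma(T).
\end{equation}
Aistleitner \cite{aist} later reproved the lower bound by the resonance method. The same order is expected for other $L$-functions, but both proofs use the positivity of the Dirichlet coefficients. For oscillating coefficients the best known order, due to Aistleitner and Pa\'nkowski \cite{ap}, is $(\log T)^{1-\sigma}/\log\log T$. This smaller order also appears in recent work on small values of $\zeta$ when $t$ is confined to $[T,2T]$ (see \cite{dong}). The loss has a Diophantine source. To reach $V_\sigma(T)$ one has to prescribe $p^{it}$ for about $\log T$ primes, while the trivial lower bound for $|\log(m/n)|$ allows this for only about $\log T/\log\log T$ primes.

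We work in the class $\Spoly$ of functions in the Selberg class that have a polynomial Euler product. An element $L(s)=\sum_{n\geq1}a_L(n)n^{-s}$ of this class satisfies $a_L(n)\ll_\eps n^\eps$, becomes entire of finite order after multiplication by a power of $s-1$, and has a functional equation of Riemann type. Moreover
\[
L(s)=\prod_p\prod_{i=1}^{r_L}\Big(1-\frac{\nu_{L,i}(p)}{p^s}\Big)^{-1},\qquad \log L(s)=\sum_{n\ge2}\frac{b_L(n)}{n^s}\qquad(\Re s>1),
\]
where $|\nu_{L,i}(p)|\le1$ by \cite[Lemma 2.2]{steuding}. Thus $b_L$ is supported on prime powers, $b_L(p)=a_L(p)$ and $|b_L(n)|\le r_L$. We continue $\log L$ to the left along horizontal lines for as long as no zero or pole is met.

The study of joint extreme values was begun by Mahatab, Pa\'nkowski and Vatwani \cite{mpv}. They fixed $\sigma_0\in(1/2,1)$ and considered $L_1,\ldots,L_k\in\Spoly$ such that
\begin{equation}\label{SOC}
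\sum_{p\le x}a_{L_i}(p)\overline{a_{L_j}(p)}=\kappa_j\mathbf 1_{i=j}\operatorname{Li}(x)+O_A\Big(\frac{x}{\log^Ax}\Big)
\end{equation}
with $\kappa_j>0$, and such that, for some $\delta>0$,
\begin{equation}\label{density}
\#\{\rho=\beta+i\gamma:\ L_j(\rho)=0,\ \beta\ge\sigma_0,\ 0\le\gamma\le T\}\ll T^{1-\delta}\qquad(1\le j\le k).
\end{equation}
For arbitrary real $\theta_j$ they found $t_1,\ldots,t_k\in[T,2T]$ with
\begin{equation}\label{MPV}
\Re e^{-i\theta_j}\log L_j(\sigma_0+it_j)\gg\frac{(\log T)^{1-\sigma_0}}{\log\log T}
\end{equation}
and $|t_i-t_j|\le2(\log T)^{(1+\sigma_0)/2}(\log\log T)^{1/2}$. Inoue and Li \cite{il} showed that one may take $t_1=\cdots=t_k$ for Dirichlet $L$-functions. Sourmelidis \cite{sour} obtained a common point for general $L_j$ when every $\theta_j$ is $0$ or $\pi$, on lines strictly to the right of $\sigma_0$, and with an error $o(x/\log x)$ in \eqref{SOC}. He also noticed that orthogonality can be dropped if the $t_j$ may differ. All these results have the order of magnitude in \eqref{MPV}, and all rest on zero-density estimates. For the critical line we refer to \cite{hl,sour}.

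We replace \eqref{SOC} by the assumption that, for some $\kappa>0$ and all large $x$,
\begin{equation}\label{indep}
\sum_{p\le x}\Big|\sum_{j=1}^kl_ja_{L_j}(p)\Big|^2\ge\kappa\,\pi(x)\sum_{j=1}^k|l_j|^2\qquad\text{for all }l_1,\ldots,l_k\in\mathbb C.
\end{equation}
This follows from \eqref{SOC}, even with an error $o(x/\log x)$.

Our main observation is that the Diophantine loss described above can occur only if $\zeta$ is abnormally large. To state this precisely, fix $\alpha\in(1/2,1)$ and let $M(T)\ge V_\alpha(T)$ be any function such that, for some $\delta>0$,
\begin{equation}\label{M}
\meas\{t\in[0,T]:\ \log|\zeta(\alpha+it)|>M(T)\}\ll T^{1-\delta}.
\end{equation}
One may always take the larger of $V_\alpha(T)$ and $\max_{0\le t\le T}\log|\zeta(\alpha+it)|$. Put
\begin{equation}\label{R}
R(T)=\max\bigg\{\frac{(\log T)^{1-\sigma_0}}{\log\log T},\ \ V_{\sigma_0}(T)\Big(\frac{V_\alpha(T)}{M(T)}\Big)^{\sigma_0/(1-\alpha)}\bigg\}.
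\end{equation}

\begin{theorem}\label{thm:main}
Let $\sigma_0\in(1/2,1)$, and let $L_1,\ldots,L_k\in\Spoly$ satisfy \eqref{density} and \eqref{indep}. There is $c>0$ with the following property. For all large $T$ and all complex numbers $z_1,\ldots,z_k$ with $|z_j|\le cR(T)$, there is $t\in[T,2T]$ such that
\[
\log L_j(\sigma_0+it)=z_j+O(\log\log T)\qquad(1\le j\le k).
\]
If \eqref{density} holds with some smaller number in place of $\sigma_0$, the error term may be replaced by $O((\log T)^{-(2\sigma_0-1)/6})$.
\end{theorem}

The choice $z_j=cR(T)e^{i\theta_j}$ gives the following corollary. For part (ii) we take $\alpha=\sigma_0$ and use Montgomery's lower bound.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm:main}, let $\theta_1,\ldots,\theta_k$ be real and put
\[
J(T)=\sup_{T\le t\le2T}\ \min_{1\le j\le k}\Re e^{-i\theta_j}\log L_j(\sigma_0+it).
\]
\begin{enumerate}
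\item[(i)] We have $J(T)\gg(\log T)^{1-\sigma_0}/\log\log T$.
\item[(ii)] We have
\[
J(T)^{1-\sigma_0}\Big(\max_{0\le t\le T}\log|\zeta(\sigma_0+it)|\Big)^{\sigma_0}\gg\frac{(\log T)^{1-\sigma_0}}{(\log\log T)^{\sigma_0}}.
\]
\item[(iii)] Suppose that \eqref{conj} holds for a single $\sigma\in(1/2,1)$, possibly after a set of measure $O(T^{1-\delta})$ is removed from $[0,T]$. Then
\[
J(T)\gg\frac{(\log T)^{1-\sigma_0}}{(\log\log T)^{\sigma_0}}.
\]
\end{enumerate}
\end{corollary}

Part (i) shows that a common point can always be taken in the theorem of \cite{mpv}. Part (ii) needs no conjecture, and says that any shortfall of $J(T)$ from Montgomery's order forces $\zeta$ to exceed that order. By part (iii), the conjectured upper bound for $\zeta$ alone implies the conjectured lower bound for all these $L$-functions, jointly, in all directions and on every interval $[T,2T]$. Parts (ii) and (iii) appear to be new even for a single Dirichlet $L$-function. The closest earlier result is a dichotomy of Bondarenko, Darbar, Hagen, Heap and Seip \cite{dich} on the critical line. It is obtained from cyclotomic zeta-functions and concerns some unspecified Dirichlet $L$-function.

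Our second theorem makes no assumption on zeros.

\begin{theorem}\label{thm:nodensity}
Let $\sigma_0\in(1/2,1)$, let $L_1,\ldots,L_k\in\Spoly$ satisfy \eqref{indep}, and fix $\theta_1,\ldots,\theta_k\in(-\pi/2,\pi/2)$. For all large $T$ there are $t_1,\ldots,t_k\in[T,2T]$ such that
\[
\Re e^{-i\theta_j}\log L_j(\sigma_0+it_j)\gg R(T)\qquad\text{and}\qquad|t_i-t_j|\ll\log\log T\qquad(1\le i,j\le k).
\]
\end{theorem}

For example, let $f$ be a holomorphic Hecke eigen cusp form of level one. The functions $L(s,\operatorname{Sym}^jf)$, $1\le j\le k$, lie in $\Spoly$ by \cite{nt}, and they satisfy \eqref{indep} by the Sato--Tate law. Theorem \ref{thm:nodensity} applies to them for every $\sigma_0\in(1/2,1)$, whereas for large $k$ the estimate \eqref{density} is known only when $\sigma_0$ is close to $1$.

If the coefficients are non-negative, we reach Montgomery's order at a common point without assuming \eqref{conj}.

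\begin{theorem}\label{thm:positive}
Let $\sigma_0\in(1/2,1)$ and $0<b<1$. Let $L_1,\ldots,L_k\in\Spoly$ satisfy \eqref{density}, and suppose that $a_{L_j}(p)\ge0$ for all $p$ and that $\sum_{p\le x}a_{L_j}(p)\gg\pi(x)$ for large $x$. Then, for all large $T$,
\[
\max_{T^b\le t\le T}\ \min_{1\le j\le k}\log|L_j(\sigma_0+it)|\gg\frac{(\log T)^{1-\sigma_0}}{(\log\log T)^{\sigma_0}}.
\]
\end{theorem}

This applies, unconditionally and for every $\sigma_0\in(1/2,1)$, to the Dedekind zeta-functions of any finite set of abelian number fields.

Two problems are left open. We do not prove $J(T)\gg V_{\sigma_0}(T)$ for oscillating coefficients without a hypothesis on $\zeta$. Also, without \eqref{density} we obtain neither a common point nor the directions with $\cos\theta_j\le0$.

The proof of Theorem \ref{thm:main} runs as follows. An upper bound for $\zeta$ limits the number of approximate multiplicative relations among small primes. We can then select about $\log T$ primes with no such relation, and a Riesz product over these primes steers all the $L_j$ to the prescribed values.

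\section{Auxiliary lemmas}

Throughout, $\eps>0$ is any sufficiently small fixed number and $T$ is large. Constants may depend on $\eps$ and on the fixed data in the theorems. We put
\[
H=T^{1-\eps},\qquad y=(\log T)^{1/3},\qquad\Delta=\sigma_0-\tfrac12,\qquad I=\Big[\sigma_0,\ \sigma_0+\frac1{\log\log T}\Big],
\]
and write $M=M(T)$, $R=R(T)$, $r=\max_jr_{L_j}$ and $P_L(s;x)=\sum_{n\le x}b_L(n)n^{-s}$. The Fej\'er kernel $\Phi_H(t)=2H\sin^2(t/2H)/(\pi t^2)$ satisfies
\begin{equation}\label{fejer}
0\le\Phi_H(t)\le\min\Big(\frac1H,\frac H{t^2}\Big),\qquad\int_{\mathbb R}\Phi_H(t)e^{i\xi t}\,dt=\max(0,1-H|\xi|).
\end{equation}

The letter $u$ denotes a finitely supported vector $(u_p)$ indexed by the primes, with entries in $\{-1,0,1\}$. Put $|u|=\sum_p|u_p|$ and $\lambda(u)=\sum_pu_p\log p$. We call $u$ a \emph{relation} if $|\lambda(u)|\le|u|/H$. The zero vector is a relation, and so is the sum of two relations with disjoint supports.

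The first lemma counts relations. It uses the positivity that underlies the resonance method for $\zeta$ (compare \cite{aist}), but in the opposite direction.

\begin{lemma}\label{lem:relations}
Let $2\le X\le(\log T)^2$, $q>0$ and $q\pi(X)\le\frac\eps4\log T$. Then
\[
\sum_uq^{|u|}\le2\exp(4qX^\alpha M),
\]
where $u$ runs over the relations supported on the primes $p\le X$.
\end{lemma}

\begin{proof}
Let $H_0=H/(2\log^2T)$. For $0\le v\le2q$ define a probability measure on $\mathbb R$ by
\[
d\nu_v(t)=\frac1{Z(v)}\exp\Big(v\sum_{p\le X}\cos(t\log p)\Big)\Phi_{H_0}(t)\,dt,
\]
where $Z(v)$ is the normalizing constant. The Fourier coefficients of $e^{v\cos\vartheta}$ are non-negative. The one at $0$ is at least $1$, and those at $\pm1$ are at least $v/2$. By \eqref{fejer}, it follows that $Z(v)\ge1$, that the Fourier transform $\widehat\nu_v$ is non-negative, and that $d\nu_v\le T^{\eps/2}\Phi_{H_0}\,dt$. Every relation in our sum has $H_0|\lambda(u)|\le1/2$, and hence
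\begin{equation}\label{Z}
\sum_uq^{|u|}\le2Z(2q).
\end{equation}

Let $D(t)=\sum_{n\le T}n^{-\alpha-it}$. By \cite[Theorem 4.11]{titch},
\[
D(t)=\zeta(\alpha+it)+O\big(T^{1-\alpha}/(1+|t|)\big)\qquad(|t|\le T).
\]
The squared norm of this error term in $L^2(\nu_v)$ is $\ll T^{\eps/2+2-2\alpha}/H_0$. Next, $\int_0^T|\zeta(\alpha+it)|^4dt\ll T$ by \cite[Theorem 7.5]{titch}. So \eqref{M} and the Cauchy--Schwarz inequality show that the points $|t|\le T$ with $|\zeta(\alpha+it)|>e^M$ contribute $\ll T^{\eps/2+1-\delta/2}/H_0$ to $\int|\zeta(\alpha+it)|^2d\nu_v$. Finally, the mean value theorem gives $\int_U^{2U}|D|^2dt\ll U$ for $U\ge T$, whence $\int_{|t|>T}|D|^2d\nu_v\ll T^{\eps/2}H_0/T$. These three bounds are $o(1)$ when $\eps$ is small. Therefore $\|D\|_{L^2(\nu_v)}\le e^M+o(1)$.

Now expand $\Pi(t)=\prod_{p\le X}(1+p^{-\alpha-it})$ as a Dirichlet polynomial. The terms with $n>T$ have total modulus at most $T^{1/2-\alpha}\prod_{p\le X}(1+p^{-1/2})=o(1)$. The other terms form a subsum of $D$, and the norm of such a subsum is at most that of $D$ because $\widehat\nu_v\ge0$. Thus $\|\Pi\|_{L^2(\nu_v)}\le e^M+o(1)$, and Jensen's inequality gives
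\[
\sum_{p\le X}\frac{\widehat\nu_v(\log p)}{p^\alpha}=\int\log|\Pi|\,d\nu_v+O(1)\le2M.
\]
Using $\widehat\nu_v\ge0$ again, we get $Z'(v)/Z(v)=\sum_{p\le X}\widehat\nu_v(\log p)\le2X^\alpha M$. Since $Z(0)=1$, the lemma follows from \eqref{Z}.
\end{proof}

Next we select the primes. The device of passing to a random subset and deleting a longest relation comes from Pisier's work on Sidon sets (see \cite{pisier} and \cite{bourgain}). The convexity argument is that of Good \cite{good} and of \cite[Lemma 2.2]{mpv}.

\begin{lemma}\label{lem:select}
Assume \eqref{indep}. There are a constant $c_1>0$ and a set $B$ of at most $\frac\eps6\log T$ primes in $(y,(\log T)^2]$ with the following properties.
\begin{enumerate}
\item[(a)] Every non-zero $u$ supported on $B$ has $|\lambda(u)|>1/H$.
\item[(b)] If $\sigma\in I$ and $|z_j|\le c_1R$ for all $j$, there are complex numbers $w_p$ with $|w_p|\le1/4$ and
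\[
\sum_{p\in B}\frac{a_{L_j}(p)w_p}{p^\sigma}=z_j\qquad(1\le j\le k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $l\in\mathbb C^k$ put $l(p)=\sum_jl_ja_{L_j}(p)$, so that $|l(p)|^2\le kr^2$. We shall find $X\le(\log T)^2$ and $m\gg\log T/\log\log T$ with $mX^{-\sigma_0}\gg R$, together with a set $B$ of at most $\frac\eps6\log T$ primes $p\le X$ which satisfies (a) and
\begin{equation}\label{gram}
\sum_{p\in B}|l(p)|^2\ge\frac{\kappa m}4\qquad\text{for all unit vectors }l.
\end{equation}
This is enough. Indeed, deleting the primes $p\le y$ changes the sum in \eqref{gram} by $o(m)$. After this deletion, the vectors representable as in (b) form a compact convex set, on which the maximum of $\Re\sum_jl_jz_j$ is
\[
\frac14\sum_{p\in B}\frac{|l(p)|}{p^{\sigma}}\gg X^{-\sigma_0}\sum_{p\in B}|l(p)|^2\gg R.
\]
By the separation theorem this set contains a ball of radius $\gg R$ about the origin.

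Suppose first that $R$ is the first term in \eqref{R}. Take $X=\frac12\log T$ and $m=\pi(X)$, and let $B$ consist of all primes $p\le X$. Then \eqref{gram} follows from \eqref{indep}. Property (a) holds because $\prod_{p\le X}p=T^{1/2+o(1)}$ and
\begin{equation}\label{liouville}
|\log(n_1/n_2)|\ge1/\max(n_1,n_2)\qquad\text{for distinct positive integers }n_1,n_2.
\end{equation}

Otherwise $R=V_{\sigma_0}(T)E^{-\sigma_0}$, where $E=(M/V_\alpha(T))^{1/(1-\alpha)}$. Comparing the two terms in \eqref{R} shows that $1\le E\le\log\log T$. With a large constant $C$, put
\[
X=CE\log T\log\log T,\qquad m=\frac\eps{12}\log T,\qquad q=\frac m{\pi(X)}.
\]
Then $mX^{-\sigma_0}\asymp R$, $q<1$, and
\[
X^\alpha M=C^\alpha E\log T\sim C^{\alpha-1}\pi(X).
\]
Form a random set $B_0$ by including each prime $p\le X$ independently with probability $q$. The variable $|B_0|$ and the $k^2$ sums $\sum_{p\in B_0}a_{L_i}(p)\overline{a_{L_j}(p)}$ have variance $O(m)$. By Chebyshev's inequality and \eqref{indep}, with probability $1-o(1)$ we have
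\begin{equation}\label{B0}
|B_0|\le2m\qquad\text{and}\qquad\sum_{p\in B_0}|l(p)|^2\ge\frac{\kappa m}2\quad\text{for all unit vectors }l.
\end{equation}
Let $\kappa'=\kappa/(4kr^2)$. By Lemma \ref{lem:relations}, applied with $eq$ in place of $q$, the expected number of relations supported on $B_0$ with $|u|\ge\kappa'm$ is at most
\[
e^{-\kappa'm}\sum_u(eq)^{|u|}\le2\exp\big(-(\kappa'-4eC^{\alpha-1}+o(1))m\big).
\]
This is $o(1)$ if $C$ is large enough. So we can fix a set $B_0$ which satisfies \eqref{B0} and supports no such relation.

Choose a relation $u^*$ supported on $B_0$ with $|u^*|$ maximal, and let $B$ be the set obtained by removing its support from $B_0$. If a non-zero $u$ supported on $B$ had $|\lambda(u)|\le1/H$, then $u^*+u$ would be a longer relation. This proves (a). We have removed fewer than $\kappa'm$ primes, so \eqref{gram} follows from \eqref{B0}.
\end{proof}

From now on $Y_0$ and $Y$ are the powers of $2$ with $(\log T)^{2/\Delta}\le Y_0<2(\log T)^{2/\Delta}$ and $T/2<Y\le T$.

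\begin{lemma}\label{lem:riesz}
Assume \eqref{indep}, and let $\sigma\in I$ and $|z_j|\le c_1R/2$ for all $j$. There is a subset of $[5T/4,7T/4]$ of measure at least $T^{1-2\eps}$ on which
\[
P_{L_j}(\sigma+it;Y_0)=z_j+O(y^{-\Delta})\qquad(1\le j\le k).
\]
\end{lemma}

\begin{proof}
Let $d_j$ be the sum of $b_{L_j}(p^v)p^{-v\sigma}$ over $p\le y$ and $p^v\le Y_0$. Then $d_j\ll y^{1-\sigma_0}=o(R)$. Take $B$ and $w_p$ from Lemma \ref{lem:select} for the numbers $z_j-d_j$, and put $w_p=0$ for $p\notin B$. Let $N=\lceil y\rceil$ and $F(\vartheta)=\sum_{|v|<N}(1-|v|/N)e^{iv\vartheta}\ge0$. Define a positive measure by
\[
d\mu(t)=\prod_{p\le y}F(t\log p)\prod_{p\in B}\big(1+w_pp^{it}+\overline{w_p}p^{-it}\big)\,\Phi_H(t-\tfrac32T)\,dt.
\]
Let $\omega_p$ be independent random variables on the unit circle, with density $F(\arg\omega)$ for $p\le y$ and $1+w_p\overline\omega+\overline{w_p}\omega$ for $p>y$. Extend $p\mapsto\omega_p$ to a homomorphism $\omega$ on the positive rationals. We claim that
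\begin{equation}\label{model}
\int\Big(\frac{n_1}{n_2}\Big)^{-it}d\mu(t)=\mathbb E\,\omega\Big(\frac{n_1}{n_2}\Big)+O\Big(\exp\Big(-\frac{\log T}{10\log\log T}\Big)\Big)\qquad(n_1,n_2\le Y_0).
\end{equation}

For every real $\xi$, Lemma \ref{lem:select}(a) and \eqref{fejer} give
\begin{align*}
\sum_u2^{-|u|}\max(0,1-H|\lambda(u)-\xi|)&=\int e^{-i\xi t}\prod_{p\in B}(1+\cos(t\log p))\,\Phi_H(t)\,dt\\
&\le\int\prod_{p\in B}(1+\cos(t\log p))\,\Phi_H(t)\,dt=1,
\end{align*}
where $u$ runs over all vectors supported on $B$. Suppose that $e^\xi$ is a rational number whose numerator and denominator are at most $T^{1/4}$. If $0<|\lambda(u)-\xi|<1/H$, then \eqref{liouville} gives $T^{1/4}(\log T)^{2|u|}\ge H\ge T^{3/4}$. Hence
\begin{equation}\label{offdiag}
\sum_{\lambda(u)\ne\xi}4^{-|u|}\max(0,1-H|\lambda(u)-\xi|)\le2^{-\log T/(4\log\log T)}.
\end{equation}
Now expand both products in the definition of $\mu$. By unique factorization, the terms of total frequency zero in the integral in \eqref{model} add up to the expectation. The function $(n_1/n_2)^{-it}\prod_{p\le y}F(t\log p)$ is a combination of exponentials $e^{-i\xi t}$ whose coefficients have total modulus $N^{\pi(y)}=e^{O(y)}$. In each of them $e^\xi$ has numerator and denominator at most $Y_0e^{O(y^2)}\le T^{1/4}$. Since $|w_p|\le1/4$, the claim follows from \eqref{offdiag}.

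In the random model,
\begin{multline*}
\sum_{n\le Y_0}\frac{b_{L_j}(n)\omega(n)}{n^\sigma}-z_j=\sum_{p\le y}\ \sum_{v:\,p^v\le Y_0}\frac{b_{L_j}(p^v)}{p^{v\sigma}}(\omega_p^v-1)\\
+\sum_{y<p\le Y_0}\bigg(\sum_{v:\,p^v\le Y_0}\frac{b_{L_j}(p^v)\omega_p^v}{p^{v\sigma}}-\frac{a_{L_j}(p)w_p}{p^\sigma}\bigg).
\end{multline*}
For $p\le y$ we have $\mathbb E|\omega_p^v-1|^2\le2v/N$, so the first sum has $L^2$-norm $\ll N^{-1/2}y^{1-\sigma_0}\le y^{-\Delta}$. For $p>y$ we have $\mathbb E\,\omega_p=w_p$ and $\mathbb E\,\omega_p^v=0$ when $v\ge2$. The terms of the second sum are therefore independent with mean zero, and its variance is $\ll\sum_{p>y}p^{-2\sigma_0}\ll y^{-2\Delta}$. When $|P_{L_j}(\sigma+it;Y_0)-z_j|^2$ is expanded, its coefficients have total modulus $(\log T)^{O(1)}$. So \eqref{model} yields
\[
\mu(\mathbb R)=1+o(1),\qquad\int\sum_{j=1}^k|P_{L_j}(\sigma+it;Y_0)-z_j|^2\,d\mu(t)\ll y^{-2\Delta}.
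\]
The two products in the definition of $\mu$ are together at most $e^{O(y)}(3/2)^{|B|}\le T^{\eps/2}$. Thus the mass of $\mu$ outside $[5T/4,7T/4]$ is $\ll T^{\eps/2}H/T=o(1)$. By Markov's inequality, the asserted estimate holds on a subset of this interval of $\mu$-measure at least $1/2$. Its Lebesgue measure is at least $\frac12HT^{-\eps/2}\ge T^{1-2\eps}$.
\end{proof}

The remaining lemmas pass from Dirichlet polynomials to $L$-functions. In them $L$ is any one of $L_1,\ldots,L_k$, and $\sigma_*=\sigma_0-\Delta/16$.

\begin{lemma}\label{lem:regular}
For all $t\in[0,2T]$ outside a set of measure $O(T^{1-\Delta/9})$ we have
\begin{equation}\label{regular}
P_L(s;Y)-P_L(s;x)\ll x^{-3\Delta/4}\sqrt{\log T},
\end{equation}
uniformly for $x\in\{1,2,4,\ldots,Y\}$ and for $s$ in the rectangle $\sigma_*\le\Re s\le4$, $|\Im s-t|\le3$.
\end{lemma}

\begin{proof}
The prime powers $p^v>x$ with $v\ge2$ contribute $O(x^{1/2-\sigma_*})$, which is acceptable. Let $N<Y$ be a power of $2$, and put $D(s)=\sum_{N<p\le2N}a_L(p)p^{-s}$ and $h=\lfloor\log T/\log2N\rfloor$. Then $T^{1/2}\le(2N)^h\le T$. For $\sigma\ge\sigma_0-\Delta/8$, the mean value theorem applied to $D^h$ gives
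\[
\int_{-3T}^{3T}|D(\sigma+it)|^{2h}dt\ll T\,h!\Big(\sum_{N<p\le2N}\frac{r^2}{p^{2\sigma}}\Big)^h\le T\big(4r^2(2N)^{-7\Delta/4}\log T\big)^h.
\]
Let $D^*(t)$ be the maximum of $|D|$ on the rectangle. The value of $|D|^{2h}$ at a point is at most its mean over the surrounding disc of radius $\Delta/16$. So $\int_0^{2T}D^*(t)^{2h}dt$ obeys the same bound, with an implied constant independent of $h$. It follows that $D^*(t)\le2r(2N)^{-3\Delta/4}\sqrt{\log T}$ outside a set of measure $\ll T(2N)^{-h\Delta/4}\le T^{1-\Delta/8}$. Summing over $N$ proves the lemma.
\end{proof}

We call $t\in[T^{1/2},2T]$ \emph{regular} if it lies outside the exceptional sets of all the $L_j$. Taking $x=1$ and $x=Y_0$ in \eqref{regular}, we see that on the rectangle of a regular point
\begin{equation}\label{regular2}
P_L(s;Y)\ll\sqrt{\log T},\qquad P_L(s;Y)=P_L(s;Y_0)+O(1/\log T).
\end{equation}

We shall use some standard facts, which are proved as for $\zeta$ (see \cite[\S\S3.9, 9.2, 9.6]{titch}). Let $t$ be large, $1/2\le\Re s\le5$ and $|\Im s-t|\le1$. Then $L(s)\ll t^{O(1)}$, and
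\begin{equation}\label{partial}
\frac{L'}L(s)=\sum_{|\gamma-t|\le2}\frac1{s-\rho}+O(\log t).
\end{equation}
Here $\rho=\beta+i\gamma$ runs over the zeros of $L$ with multiplicity, and the sum has $O(\log t)$ terms. Consequently $\int_{1/2}^5|\log L(\sigma+it)|\,d\sigma\ll\log t$ if $t$ is not the ordinate of a zero.

In part (b) of the next lemma, zeros just to the left of the line are treated in the manner of Selberg \cite{selberg}.

\begin{lemma}\label{lem:zerofree}
Let $t$ be regular, $\sigma_*\le\sigma'\le\sigma_0$ and $\eta=16\log\log T/\log T$. Suppose that $L$ has no zero with $\beta\ge\sigma'$ and $|\gamma-t|\le3$.
\begin{enumerate}
\item[(a)] For $\sigma'+2\eta\le\Re s\le2$ and $|\Im s-t|\le1$ we have $\log L(s)=P_L(s;Y)+O((\log T)^{-2})$.
\item[(b)] With $s_1=\sigma_0+3\eta+it$ we have
\[
\frac1\eta\int_0^\eta\big|\log L(\sigma_0+it+iv)-P_L(s_1;Y)\big|\,dv\ll\log\log T.
\]
\end{enumerate}
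\end{lemma}

\begin{proof}
Put $G(s)=\log L(s)-P_L(s;Y)$, and consider discs with center $2+it'$, where $|t'-t|\le1$. On the disc of radius $1/2$ we have $G\ll T^{-1/2}$. On the disc of radius $2-\sigma'$ the function $G$ is holomorphic and $\Re G\le O(\log T)$. The Borel--Carath\'eodory theorem gives $G\ll\eta^{-1}\log T$ on the disc of radius $2-\sigma'-\eta$. By Hadamard's three circles theorem,
\[
G\ll T^{-\eta/4}\eta^{-1}\log T\ll(\log T)^{-2}
\]
on the disc of radius $2-\sigma'-2\eta$. This proves (a).

Part (a), \eqref{regular2} and Cauchy's estimate give $(L'/L)(s_1)\ll\sqrt{\log T}$. Every zero in \eqref{partial} has $\Re(s_1-\rho)\ge3\eta$. Taking real parts in \eqref{partial}, we therefore obtain
\begin{equation}\label{zerosum}
\sum_{|\gamma-t|\le2}\frac{\eta^2}{|s_1-\rho|^2}\ll\eta\log T.
\end{equation}
Let $s=\sigma_0+it+iv$ with $0\le v\le\eta$. Integrating \eqref{partial} from $s_1$ to $s$ gives
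\[
\log L(s)-\log L(s_1)=(s-s_1)\frac{L'}L(s_1)+\sum_{|\gamma-t|\le2}\Big(\log\frac{s-\rho}{s_1-\rho}-\frac{s-s_1}{s_1-\rho}\Big)+O(\eta\log T),
\]
with principal logarithms in the sum. If $|s_1-\rho|\ge8\eta$, the summand is $\ll\eta^2/|s_1-\rho|^2$. Otherwise it is $\ll1+|\log(|s-\rho|/\eta)|$, and its mean modulus over $v$ is $\ll1\ll\eta^2/|s_1-\rho|^2$. Now (b) follows from \eqref{zerosum} and (a).
\end{proof}

The last lemma assumes nothing about zeros. It starts from a convolution formula of the kind used by Selberg \cite{selberg} and Tsang \cite{tsang}. We show that if the desired large value is missing, then $L$ has a zero-free rectangle which almost reaches the line $\Re s=\sigma_0$. Windows of length $\log\log T$ occur already in the work of Balasubramanian and Ramachandra \cite{br} on $|\zeta|$.

\begin{lemma}\label{lem:anyzeros}
Fix $\theta\in(-\pi/2,\pi/2)$. Let $t_0$ be regular, let $\tau=(\log T)^{-1/20}$, and suppose that
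\[
W:=\Re e^{-i\theta}P_L(\sigma_0+\sqrt\tau+it_0;Y)\ge1.
\]
Then $\Re e^{-i\theta}\log L(\sigma_0+it)>W/2$ for some $t=t_0+O(\log\log T)$.
\end{lemma}

\begin{proof}
Put $U(s)=\Re e^{-i\theta}\log L(s)$ and $\phi=(\pi/2-|\theta|)/10$. For $0\le\Re w\le5$ we have
\begin{equation}\label{cos}
|\arg\cos\phi w|\le5\phi,\qquad|\cos\phi w|\asymp e^{\phi|\Im w|}.
\end{equation}
Choose $h=(2/\phi)\log\log T+O(1)$ so that $t_0\pm h$ are not ordinates of zeros. Suppose, for a contradiction, that $U(\sigma_0+it)\le W/2$ for all $|t-t_0|\le h$ at which it is defined. In this proof $\sum_\rho$ runs over the zeros with $\beta>\sigma_0$ and $|\gamma-t_0|<h$, and integrals in $t$ are over $|t-t_0|\le h$.

Cut the rectangle $\sigma_0\le\Re s\le5$, $|\Im s-t_0|\le h$ along the segments $[\sigma_0+i\gamma,\rho]$. Each zero makes $\log L$ jump by $2\pi i$ when its segment is crossed upwards. We apply the residue theorem on the cut rectangle to $K(s)\log L(s)$, for two kinds of kernel $K$. In both cases the horizontal sides of the rectangle are negligible, because $e^{-\phi h}\ll(\log T)^{-2}$.

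The first kernel is $K_0(s)=1/\cos\phi(s-\sigma_0-it_0)$. It gives
\[
\int\frac{\log L(\sigma_0+it)}{\cosh\phi(t-t_0)}\,dt=2\pi\sum_\rho\int_{\sigma_0}^\beta K_0(\sigma+i\gamma)\,d\sigma+O(1).
\]
By \eqref{cos} we have $\Re e^{-i\theta}K_0\gg|K_0|$, and by our supposition $|U|\le W-U$ on the left side of the rectangle. Multiplying by $e^{-i\theta}$ and taking real parts, we deduce that
\begin{equation}\label{L1}
\int|U(\sigma_0+it)|e^{-\phi|t-t_0|}dt+\sum_\rho(\beta-\sigma_0)e^{-\phi|\gamma-t_0|}\ll W.
\end{equation}

Next let $\mathcal Q$ be the rectangle $\sigma_0<\Re s<4$, $|\Im s-t_0|<3$. For $s_1=\sigma_0+a+it_1\in\mathcal Q$ not on a cut, take
\[
K(s)=\frac1\pi\,\frac a{a^2-w^2}\,\frac{\cos\phi a}{\cos\phi w},\qquad w=s-\sigma_0-it_1.
\]
This kernel has residue $-1/2\pi$ at $s_1$. On the line $\Re s=\sigma_0$ it is positive, with integral at most $1$. We obtain
\begin{equation}\label{poisson}
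\int U(\sigma_0+it)K(\sigma_0+it)\,dt=U(s_1)+2\pi\sum_\rho\int_{\sigma_0}^\beta\Re e^{-i\theta}K(\sigma+i\gamma)\,d\sigma+O(a).
\end{equation}
Since $|a+w|\ge a$, we have $K(s)\ll|s-s_1|^{-1}e^{-\phi|\Im s-t_0|}$. The area integral of $|s-s_1|^{-1}$ over $s_1\in\mathcal Q$ is bounded uniformly in $s$. Hence \eqref{L1} and \eqref{poisson} give $\iint_{\mathcal Q}|U|\ll W$.

By \eqref{L1}, the multiset $\mathcal Z$ of zeros with $\beta\ge\sigma_0+\tau$ and $|\gamma-t_0|\le3$ has $O(W/\tau)$ elements. With principal logarithms in the sum, the function
\[
g(s)=\log L(s)-\sum_{\rho\in\mathcal Z}\log(s-\rho)
\]
extends holomorphically to $\mathcal Q'=\{s\in\mathcal Q:\Re s>\sigma_0+\tau\}$. It satisfies $\iint_{\mathcal Q'}|\Re e^{-i\theta}g|\ll W/\tau$ and $g(2+it_0)\ll W/\tau$. Consider the points of $\mathcal Q'$ at distance at least $\tau$ from its boundary. There the interior gradient estimate for harmonic functions gives $g'\ll W/\tau^4$, and so $g\ll W/\tau^4$. As $W\ll\sqrt{\log T}$ by \eqref{regular2}, at these points we have $\log|L(s)|\le O((\log T)^{7/10})$.

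Now apply the three circles theorem to $\Psi(s)=L(s)e^{-P_L(s;Y)}-1$, with center $2+it$ where $|t-t_0|\le1$. We have $\Psi\ll T^{-1/2}$ on the disc of radius $1/2$, and $\log|\Psi|\le O((\log T)^{7/10})$ on the disc of radius $2-\sigma_0-2\tau$. So on the disc of radius $2-\sigma_0-3\tau$,
\[
\log|\Psi|\le O((\log T)^{7/10})-\tfrac14\tau\log T\longrightarrow-\infty.
\]
It follows that
\begin{equation}\label{approx}
L(s)\ne0\quad\text{and}\quad\log L(s)=P_L(s;Y)+o(1)\qquad(\sigma_0+3\tau\le\Re s\le2,\ |\Im s-t_0|\le1).
\end{equation}

Finally, use \eqref{poisson} with $a=\sqrt\tau$ and $t_1=t_0$. Its left-hand side is at most $W/2$, and $U(s_1)=W+o(1)$ by \eqref{approx}. On the cut of a zero with $|\gamma-t_0|\le1$ we have $0\le\Re w\le3\tau$, again by \eqref{approx}. There $\arg(a^2-w^2)\ll\tau/a=o(1)$, and so $\Re e^{-i\theta}K\ge0$ by \eqref{cos}. On the other cuts $K\ll ae^{-\phi|\gamma-t_0|}$, and by \eqref{L1} they contribute $O(aW)$ in total. Thus $W/2\ge(1-o(1))W$, which is a contradiction.
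\end{proof}

\section{Proofs of the theorems}

We fix $\eps$ small enough for Section 2, and also so that $2\eps<\Delta/9$. When \eqref{density} is assumed, we require $2\eps<\delta$ as well. Then every subset of $[T^{1/2},2T]$ of measure at least $T^{1-2\eps}$ contains a regular point. Under \eqref{density} it contains a regular point $t_0$ such that no $L_j$ has a zero with $\beta\ge\sigma_0$ and $|\gamma-t_0|\le3$. We call such a point \emph{good}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c=c_1/2$, and let $\eta$ be as in Lemma \ref{lem:zerofree}. Apply Lemma \ref{lem:riesz} with $\sigma=\sigma_0+3\eta$, and choose a good point $t_0$ in the resulting set. By \eqref{regular2},
\begin{equation}\label{target}
P_{L_j}(\sigma+it_0;Y)=z_j+O(y^{-\Delta})\qquad(1\le j\le k).
\end{equation}
Lemma \ref{lem:zerofree}(b) with $\sigma'=\sigma_0$ now gives
\[
\frac1\eta\int_0^\eta\sum_{j=1}^k|\log L_j(\sigma_0+it_0+iv)-z_j|\,dv\ll\log\log T.
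\]
So the first assertion holds at some point $t=t_0+v$.

Suppose that \eqref{density} holds with $\sigma'<\sigma_0$ in place of $\sigma_0$. We may assume that $\sigma'\ge\sigma_*$. Apply Lemma \ref{lem:riesz} with $\sigma=\sigma_0$, and choose $t_0$ as before, now avoiding the zeros with $\beta\ge\sigma'$. Then \eqref{target} and Lemma \ref{lem:zerofree}(a) give $\log L_j(\sigma_0+it_0)=z_j+O(y^{-\Delta})$. Since $y^{-\Delta}=(\log T)^{-(2\sigma_0-1)/6}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodensity}]
Apply Lemma \ref{lem:riesz} with $\sigma=\sigma_0+(\log T)^{-1/40}$ and $z_j=\frac12c_1Re^{i\theta_j}$, and choose a regular point $t_0$ in the resulting set. Then \eqref{target} holds. So Lemma \ref{lem:anyzeros} applies to each pair $(L_j,\theta_j)$, with $W=\frac12c_1R+o(1)$, and it supplies the points $t_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
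We may assume that $b\ge1/2$ and $3\eps<1-b$. Put $\sigma=\sigma_0+3\eta$ and $X=\frac\eps4\log T\log\log T$, and let $x\asymp(\log T)^2$ be a power of $2$. Let $F_0$ be the $2\pi$-periodic function equal to $6\max(0,1-3|\vartheta|/\pi)$ for $|\vartheta|\le\pi$. It has mean $1$ and non-negative, summable Fourier coefficients, and it vanishes unless $\cos\vartheta\ge1/2$. Define
\[
d\mu(t)=\prod_{p\le X}F_0(t\log p)\,\Phi_H(t)\,dt,\qquad g_j(t)=\sum_{X<p\le x}\frac{a_{L_j}(p)\cos(t\log p)}{p^\sigma}.
\]
Then $\widehat\mu\ge0$, $\mu(\mathbb R)\ge1$, $d\mu\le T^{\eps/2}\Phi_H\,dt$ and $g_j\ll\log T$. Since $a_{L_j}(p)\ge0$, every monomial in $g_1,\ldots,g_k$ has a non-negative integral with respect to $\mu$.

To bound all the $g_j$ from below at the same point, we borrow a function from the work of Balister et al.\ on Ramsey numbers \cite{ramsey}, namely
\[
\Theta(x_1,\ldots,x_k)=\sum_{j=1}^kx_j\prod_{i\ne j}\big(2+\cosh\sqrt{x_i}\big).
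\]
It is entire, with non-negative Taylor coefficients. Hence $\int\Theta(g_1,\ldots,g_k)\,d\mu\ge0$. For real $x_j$ we have $2+\cosh\sqrt{x_j}\ge1$. The quotient $x_j/(2+\cosh\sqrt{x_j})$ is always at most $2$, and it is at most $x_j/3$ when $x_j<0$. So $\Theta\le-2$ as soon as some $x_j\le-6k$. On the other hand, $\Theta(g_1,\ldots,g_k)\le\exp(O(\sqrt{\log T}))$ everywhere. Therefore
\[
\mu\{t:\ g_j(t)>-6k\text{ for all }j\}\ge\exp\big(-O(\sqrt{\log T})\big).
\]
The ranges $|t|\le T^b$ and $|t|\ge T/2$ have $\mu$-measure $O(T^{-\eps/2})$, and $\mu$ and the $g_j$ are even. Thus there is a subset of $[T^b,T/2]$ of Lebesgue measure at least $T^{1-2\eps}$ on which $g_j(t)>-6k$ for all $j$ and $\cos(t\log p)\ge1/2$ for all $p\le X$.

Choose a good point $t_0$ in this set. By \eqref{regular},
\[
\Re P_{L_j}(\sigma+it_0;Y)\ge\frac12\sum_{p\le X}\frac{a_{L_j}(p)}{p^\sigma}-O\big(1+(\log T)^{1/2-3\Delta/2}\big).
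\]
The sum is $\gg X^{1-\sigma_0}/\log X\asymp V_{\sigma_0}(T)$. The error term is of smaller order, because $1-\sigma_0=1/2-\Delta$. As in the proof of Theorem \ref{thm:main}, Lemma \ref{lem:zerofree}(b) now gives a point $t\in[t_0,t_0+\eta]$ at which $\log|L_j(\sigma_0+it)|\gg V_{\sigma_0}(T)$ for all $j$.
\end{proof}

\end{document}
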